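\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\OTSP}{\textnormal{OTSP}\xspace}
\newcommand{\kTSPP}{\textnormal{$k$-TSPP}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}

\title{Approximating Traveling Salesman Problems\\ Using a Regrouping Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ohm, Friggstad, M\"omke and Spoerhase gave a $(1+2e^{-1/2})$-approximation for
\textsc{$k$-Person TSP Path} (\kTSPP) and a $(3/2+e^{-1})$-approximation for
\textsc{Ordered TSP} (\OTSP). Their proofs, and the later proofs of better ratios, round a
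linear program by means of a theorem that decomposes preflows into branchings. We prove both
guarantees without this theorem.

For \kTSPP we need neither linear programming nor randomness. A greedy algorithm that
computes only shortest paths and minimum spanning trees has ratio $2<1+2e^{-1/2}$. For \OTSP
it is enough to sample paths from an ordinary multicommodity flow.

Both proofs rest on one short lemma. It bounds the cost of attaching all nodes to a given
family of paths and then replacing each path, together with its attached nodes, by a minimum
spanning tree.
\end{abstract}

\section{Introduction}

This paper concerns two generalizations of the metric traveling salesman problem. In both we
have a set $V$ of $n$ nodes and a metric $c\colon V\times V\to\mathbb Q_{\ge0}$, which we
regard as edge costs on the complete graph $G$. Distinct nodes may be at distance zero.

An instance of \textsc{Ordered TSP} (\OTSP) also lists distinct nodes $o_1,\dots,o_k$, and
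asks for a cheapest Hamiltonian cycle that meets them in this cyclic order. We put
$o_{k+1}:=o_1$. We assume $k\ge2$, since for $k=1$ any other node can serve as $o_2$.

An instance of \textsc{$k$-Person TSP Path} (\kTSPP) lists pairs
$(s_1,t_1),\dots,(s_k,t_k)$. It asks for an $s_i$-$t_i$ path for each $i$, such that the
paths together visit all nodes and their total cost is minimum. As usual, each endpoint gets
its own copy of its location, so that the $2k$ endpoints are distinct.

In both problems $k$ is part of the input. We write $T$ for the set of listed nodes, the
\emph{terminals}, and $\OPT$ for the optimum cost. For \OTSP we also write
$(s_i,t_i):=(o_i,o_{i+1})$.

\subsection{Previous Work}

B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} obtained the ratios
$1+2e^{-1/2}<2.214$ for \kTSPP and $3/2+e^{-1}<1.868$ for \OTSP. The second was found
independently by Armbruster, Mnich and N\"agele~\cite{AMN}. These algorithms solve an LP
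with connectivity constraints for every pair and every node. They then decompose the
solution for each pair into trees that cover each node as often as the LP prescribes. This
step rests on the branching-packing theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ},
which is proved by splitting off, and on a polynomial-time weighted version of it, such as
that of Post and Swamy~\cite{PS}. One tree is sampled for each pair. In~\cite{BFMS}, the
cost of attaching the missed nodes is bounded by a form of the Bridge Lemma of Byrka et
al.~\cite{BGRS}.

For graphic metrics, Alimi, Dahlmeier, M\"omke, Pabst and Vargas Koch~\cite{ADMPV} sample
paths from a flow decomposition instead, and obtain ratios $2$ for \kTSPP and $1.791$ for
\OTSP. Dahlmeier et al.~\cite{DLPV} lowered the first to $1.9304$.

The closest work to ours is that of Alimi and Ruderer~\cite{AR}, who have the best ratios
known in general metrics: $1.8833$ for \kTSPP and $1.791$ for \OTSP. They write the cost of
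a rooted forest as an integral over Kruskal's thresholds, as we do. From this they derive
the Bridge Lemma in a few lines and, by a short further argument, ratio $2$ for \kTSPP.
Their algorithms still start from the LP and its tree decomposition. To our knowledge, so
does every earlier proof of either guarantee of~\cite{BFMS} in general metrics.

\subsection{Our Results}

We claim no new ratio. Our contribution is a pair of proofs that need only minimum spanning
trees, shortest paths and, for \OTSP, flows and matchings.

For nonempty $X\subseteq V$, an \emph{$X$-rooted forest} is a spanning forest with exactly
one node of $X$, the \emph{root}, in each tree. Let $c_X$ be the minimum cost of such a
forest. Any edge set that connects every node to $X$ costs at least $c_X$. In particular,
$c_T\le\OPT$ in both problems.

\begin{thm}\label{thm:ktspp}
A deterministic algorithm with $O(kn^2)$ arithmetic operations finds a \kTSPP solution of
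cost at most $\OPT+c_T\le 2\cdot\OPT$.
\end{thm}

\begin{thm}\label{thm:otsp}
A randomized polynomial-time algorithm finds an \OTSP solution of expected cost at most
$(3/2+e^{-1})\cdot\OPT$.
\end{thm}

Since $2<1+2e^{-1/2}$, these imply Theorems~1 and~2 of~\cite{BFMS}. Their Theorem~3, the
Bridge Lemma, is not needed here, but we recall its proof after Lemma~\ref{lem:kruskal}.

To state our tool, let $G_\tau$ be the graph on $V$ formed by the edges of cost at most
$\tau$, for $\tau\ge0$. Its components are the \emph{$\tau$-clusters}, and
$\mathcal C_\tau$ is the set of them. Paths are directed, and an arc $(u,v)$ has cost
$c(u,v)$ and \emph{head} $v$. For $C\in\mathcal C_\tau$, let $A_\tau(C)$ be the set of arcs
that cost more than $\tau$ and have their head in $C$. Every arc that enters $C$ belongs to
$A_\tau(C)$.

\begin{thm}[Regrouping Lemma]\label{thm:regroup}
Let $Q_1,\dots,Q_m$ be paths, where $m\ge1$. They may intersect, and a path may be a single
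node. In polynomial time we can find trees $B_1,\dots,B_m$ that together cover $V$, with
$V(Q_i)\subseteq V(B_i)$, such that
\[
 \sum_{i=1}^m c(B_i)=\int_0^\infty\sum_{C\in\mathcal C_\tau}w_\tau(C)\,d\tau
\]
for numbers $w_\tau(C)$ with the following properties.
\begin{itemize}
\item[(a)] If at least one path meets $C$, then $w_\tau(C)\le\sum_i|Q_i\cap A_\tau(C)|$.
\item[(b)] If at most one path meets $C$, then $w_\tau(C)\le1$.
\end{itemize}
\end{thm}

\subsection{Overview of our Algorithms}

Each arc $a$ lies in exactly one set $A_\tau(C)$ for every $\tau<c(a)$, and in none for
larger $\tau$. So the bounds in~(a), summed over all clusters and integrated, are just the
cost of the paths. The gain is in~(b): a cluster that only one path visits is paid for once,
however often that path enters it.

For \OTSP, we ask for one unit of flow between consecutive terminals, such that at least one
unit in total enters each terminal-free cluster. We then sample one path for each pair.
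The danger is that the flow into a cluster comes from unlikely paths that enter it many
times, so that the cluster is usually missed. Earlier work avoids this by sampling trees. We
let it happen, because~(b) then refunds the repeated entries.

For \kTSPP, we route the pairs one at a time. Each pair takes a shortest path under lengths
that give a discount for reaching nodes far from those already covered. Property~(b) lets us
collect the whole discount, even if the path claims it several times in the same cluster.

Several ingredients have precedents. Path sampling is from~\cite{ADMPV}, and threshold
integrals were used for these problems in~\cite{AR}. Our discounted lengths are akin to the
reduced costs in Edmonds' arborescence algorithm~\cite{Edm} and to the surcharges of Zhao,
Liu and Xiao~\cite{ZLX}. Rerouting a path so that it enters each set of a laminar family
only once is familiar from asymmetric TSP~\cite{STV,TV}. The greedy analysis follows the
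pattern of Fisher, Nemhauser and Wolsey~\cite{FNW}. Dezfuli et al.~\cite{DFPS} removed
branching packings from other routing algorithms by a different method.

\subsection{Notation and Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\delta^{in}(U)$ and $\delta^{out}(U)$ for the sets of
arcs entering and leaving $U$. A set \emph{misses} $X$ if it is disjoint from $X$. All
integrands below are step functions that change only at edge costs. The first lemma is the
classical analysis of Kruskal's algorithm~\cite{Kru}. It holds in any connected graph with
nonnegative costs.

\begin{lem}\label{lem:kruskal}
Let $F$ be a cheapest $X$-rooted forest, and let $F_\tau$ consist of its edges of cost at
most $\tau$. A $\tau$-cluster that misses $X$ is connected in $F_\tau$. In a $\tau$-cluster
that meets $X$, every node is connected to its root in $F_\tau$. Moreover,
\begin{equation}\label{eq:kruskal}
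 c_X=\int_0^\infty\bigl|\{C\in\mathcal C_\tau: C\text{ misses }X\}\bigr|\,d\tau.
\end{equation}
\end{lem}
\begin{proof}
Contract $X$ to one node, so that $F$ becomes a minimum spanning tree. No edge of the tree
path between two nodes costs more than an edge joining them, so $F_\tau$ and $G_\tau$ now
have the same components. These are the clusters that miss $X$, and one more component made
of all clusters that meet $X$. This gives the first two claims. It also shows that
$|F\setminus F_\tau|$ is the integrand in~\eqref{eq:kruskal}, and
$\int_0^\infty|F\setminus F_\tau|\,d\tau=c(F)$.
\end{proof}

As observed in~\cite{AR}, the Bridge Lemma of~\cite{BFMS} follows at once. Suppose a random
set $S$ omits each node of $V\setminus T$ with probability at most $\gamma$. Then each
cluster that misses $T$ also misses $S$ with probability at most $\gamma$, so
\eqref{eq:kruskal} gives $\Ex[c_{T\cup S}]\le\gamma\cdot c_T$.

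Both algorithms end with the following standard step.

\begin{lem}\label{lem:splice}
Let $P_i$ be an $s_i$-$t_i$ path for each $i\in[k]$. Let $H$ be a multigraph on $V$ with
even degrees, in which every component contains a node of some $P_i$. Then we can find in
polynomial time a feasible solution of cost at most $\sum_i c(P_i)+c(H)$.
\end{lem}
\begin{proof}
Insert an Euler tour of each component of $H$ as a detour into a path that it meets. This
gives $s_i$-$t_i$ walks that cover $V$. For \kTSPP, shortcut each walk to a path with the
same ends and the same nodes. For \OTSP, concatenate the walks. Keep the visit to $o_i$ that
starts the $i$-th walk, keep one visit to each nonterminal, and skip all other visits. By
the triangle inequality the cost does not increase.
\end{proof}

\section{A Regrouping Lemma}\label{sec:regroup}

\begin{proof}[Proof of Theorem~\ref{thm:regroup}]
Let $X=\bigcup_iV(Q_i)$ and let $F$ be a cheapest $X$-rooted forest. Give each tree of $F$
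to one path through its root. Let $Y_i$ consist of the nodes of $Q_i$ and of the trees given
to $Q_i$, and let $B_i$ be a minimum spanning tree of $G[Y_i]$. The sets $Y_i$ cover $V$.

For a threshold $\tau$, call the components of $G_\tau[Y_i]$ the \emph{$i$-pieces}. Each
piece lies within one $\tau$-cluster. Let $w_\tau(C)$ be the number of pairs $(i,K)$ such
that $K\subseteq C$ is an $i$-piece that does not contain the first node of $Q_i$.
Apply~\eqref{eq:kruskal} to each graph $G[Y_i]$, with the first node of $Q_i$ as the only
root, and sum over $i$. This gives the formula for $\sum_ic(B_i)$.

Suppose that no path meets $C$. By Lemma~\ref{lem:kruskal}, $C$ lies within one tree of $F$.
So $C$ is contained in one set $Y_i$ and misses the others. It is therefore a single piece,
and $w_\tau(C)=1$.

Now suppose that some path meets $C$. Then \emph{every $i$-piece $K\subseteq C$ contains a
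node of $Q_i$}. Indeed, a node of $K$ that is not on $Q_i$ lies in a tree given to $Q_i$. By
Lemma~\ref{lem:kruskal}, edges of this tree of cost at most $\tau$ connect it to the root,
which is on $Q_i$.

Hence, if the pair $(i,K)$ is counted in $w_\tau(C)$, some arc of $Q_i$ enters $K$. This arc
joins two different $i$-pieces, so it costs more than $\tau$ and belongs to $A_\tau(C)$.
Different $i$-pieces give different arcs of $Q_i$, which proves~(a). Finally, if $Q_i$ is
the only path that meets $C$, then $C$ contains no $j$-piece with $j\ne i$. So
$C\subseteq Y_i$ is a single piece, which completes the proof of~(b).
\end{proof}

\section{Approximating OTSP}\label{sec:otsp}

Consider the following LP, with a variable $x_{i,a}$ for each $i\in[k]$ and each arc $a$.
\begin{equation}\label{lp}\tag{LP}
\begin{aligned}
 \text{minimize}\quad&\sum_{i\in[k]}\sum_a c(a)\cdot x_{i,a}\\
 \text{subject to}\quad&x_i\ge0\text{ is a unit flow from $o_i$ to $o_{i+1}$}
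   &&\text{for all }i\in[k],\\
 &\sum_{i\in[k]}x_i(\delta^{in}(C))\ge1
   &&\text{for all clusters $C$ that miss $T$.}
\end{aligned}
\end{equation}
The clusters at all thresholds form a laminar family. So there are fewer than $2n$ of them,
and \eqref{lp} has polynomial size. Cutting an optimal tour at the terminals gives a
feasible solution, so the optimum value $\OPT_{LP}$ is at most $\OPT$.

Let $x$ be an optimal solution. By the usual flow decomposition~\cite{FF}, we can write each
$x_i$ in polynomial time as a convex combination of $o_i$-$o_{i+1}$ paths plus a nonnegative
circulation. We discard the circulation. A path $Q_i$ drawn from the convex combination then
satisfies $\Prob[a\in Q_i]\le x_{i,a}$ for every arc $a$.

\begin{algorithm}[ht]
\caption{Ordered TSP}\label{alg:otsp}
\begin{algorithmic}[1]
\STATE Solve \eqref{lp} and draw the paths $Q_1,\dots,Q_k$ independently.
\STATE Apply Theorem~\ref{thm:regroup} to these paths to get trees $B_1,\dots,B_k$.
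\STATE Let $P_i$ be the $o_i$-$o_{i+1}$ path in $B_i$, and let $R$ be the multiset of the
       remaining edges of all the trees.
\STATE Let $M$ be a cheapest perfect matching on the nodes of odd degree in $R$.
\STATE Apply Lemma~\ref{lem:splice} to $P_1,\dots,P_k$ and $H=R+M$.
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:trees}
$\Ex\bigl[\sum_i c(B_i)\bigr]\le\OPT_{LP}+e^{-1}\cdot c_T$.
\end{lem}
\begin{proof}
Fix $\tau$ and $C\in\mathcal C_\tau$. Put $N_i=|Q_i\cap A_\tau(C)|$ and
\[
 z=\sum_i\Ex[N_i],\qquad Z_\tau(C)=\sum_ix_i(A_\tau(C)),
\]
so that $z\le Z_\tau(C)$. If $C$ meets $T$, then some path meets $C$, and~(a) gives
$\Ex[w_\tau(C)]\le Z_\tau(C)$.

Suppose that $C$ misses $T$. Let $I_i$ be the indicator that $Q_i$ meets $C$. As $Q_i$
starts outside $C$, we have $I_i\le N_i$. By~(a) and~(b),
\[
 w_\tau(C)\le\sum_iN_i+\prod_j(1-I_j)-\sum_i(N_i-I_i)\prod_{j\ne i}(1-I_j),
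\]
because the right side is $1$ if at most one path meets $C$ and is $\sum_iN_i$ otherwise.
Put $q=\sum_j\Ex[I_j]$ and $\pi=\prod_j(1-\Ex[I_j])\le e^{-q}$. By independence, the $i$-th
subtracted term has expectation at least $\pi\cdot\Ex[N_i-I_i]$. Therefore
\[
 \Ex[w_\tau(C)]\le z+\pi\cdot\bigl(1-(z-q)\bigr)\le z+\pi\cdot e^{q-z}\le z+e^{-z}.
\]
The function $z+e^{-z}$ is increasing for $z\ge0$, and $Z_\tau(C)\ge1$ by the LP constraint
for $C$. So $\Ex[w_\tau(C)]\le Z_\tau(C)+e^{-1}$.

Now sum over $C$ and integrate over $\tau$. The terms $Z_\tau(C)$ give $\OPT_{LP}$, and
by~\eqref{eq:kruskal} the terms $e^{-1}$ give $e^{-1}\cdot c_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:otsp}]
The trees cover $V$, so $R$ connects every node to some $P_i$. All degrees in $R+M$ are
even, so Lemma~\ref{lem:splice} applies and the tour costs at most $\sum_ic(B_i)+c(M)$. We
bound $c(M)$ as Christofides and Serdyukov do~\cite{Chr,Ser}. An optimal tour, shortcut to
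the nodes of odd degree in $R$, splits into two perfect matchings on them, so
$c(M)\le\OPT/2$. By Lemma~\ref{lem:trees}, the expected cost is at most
$\OPT_{LP}+e^{-1}\cdot c_T+\OPT/2\le(3/2+e^{-1})\cdot\OPT$.
\end{proof}

\section{Approximating $k$-Person TSP Path}\label{sec:ktspp}

This section does not use Section~\ref{sec:otsp}. We first show how to route one pair, and
then repeat that step.

\subsection{Routing One Pair}

Let $X\supseteq T$ be the set of nodes covered so far. For a node $v$, let $b_X(v)$ be the
least $\tau\ge0$ for which the $\tau$-cluster of $v$ meets $X$. By Lemma~\ref{lem:kruskal},
this is the largest edge cost on the path from $v$ to its root in a cheapest $X$-rooted
forest, and it is $0$ for $v\in X$. Define the arc lengths
\[
 \ell_X(u,v)=\max\{0,\;c(u,v)-b_X(v)\}.
\]
They can only increase when $X$ grows. An arc $(u,v)$ lies in $A_\tau(C)$ for some cluster
$C$ that meets $X$ exactly when $b_X(v)\le\tau<c(u,v)$. So every path $Q$ satisfies
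\begin{equation}\label{eq:ell}
 \ell_X(Q)=\int_0^\infty\sum_{C\in\mathcal C_\tau\text{ meeting }X}|Q\cap A_\tau(C)|\,d\tau.
\end{equation}

\begin{lem}\label{lem:step}
Given $X\supseteq T$ and an $s_i$-$t_i$ path $Q$, we can find in polynomial time an
$s_i$-$t_i$ path $P$ with
\[
 c(P)+c_{X\cup V(P)}\le c_X+\ell_X(Q).
\]
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:regroup} to $Q$ together with a single-node path for each node of
$X\setminus V(Q)$. Use~(b) for the clusters that miss $X$, which only $Q$ can meet, and~(a)
for the clusters that meet $X$. By~\eqref{eq:kruskal} and~\eqref{eq:ell}, the trees cost at
most $c_X+\ell_X(Q)$ in total. Let $P$ be the $s_i$-$t_i$ path in the tree obtained for $Q$.
The remaining edges of the trees connect every node to $X\cup V(P)$, so they cost at least
$c_{X\cup V(P)}$.
\end{proof}

\subsection{The Greedy Algorithm}

\begin{algorithm}[ht]
\caption{$k$-Person TSP Path}\label{alg:ktspp}
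\begin{algorithmic}[1]
\STATE Let $X_0=T$.
\FOR{$i=1,\dots,k$}
\STATE Let $Q_i$ be a shortest $s_i$-$t_i$ path under the lengths $\ell_{X_{i-1}}$.
\STATE Apply Lemma~\ref{lem:step} to $X_{i-1}$ and $Q_i$ to get $P_i$, and let
       $X_i=X_{i-1}\cup V(P_i)$.
\ENDFOR
\STATE Let $H$ be a cheapest $X_k$-rooted forest with every edge doubled.
\STATE Apply Lemma~\ref{lem:splice} to $P_1,\dots,P_k$ and $H$.
\end{algorithmic}
\end{algorithm}

Fix an optimal solution $O_1,\dots,O_k$, with $O_i$ directed from $s_i$ to $t_i$.

\begin{lem}\label{lem:lower}
For every $X\supseteq T$ we have $c_X+\sum_i\ell_X(O_i)\le\OPT$.
\end{lem}
\begin{proof}
We have $\OPT=\int_0^\infty\sum_{C\in\mathcal C_\tau}\sum_i|O_i\cap A_\tau(C)|\,d\tau$.
By~\eqref{eq:ell}, the clusters that meet $X$ contribute $\sum_i\ell_X(O_i)$. A cluster that
misses $X$ is visited by some $O_i$, which starts outside it and so has an arc entering it.
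By~\eqref{eq:kruskal}, these clusters contribute at least $c_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ktspp}]
Every node of $X_k$ lies on some $P_i$, so Lemma~\ref{lem:splice} applies and the output
costs at most $\sum_ic(P_i)+2c_{X_k}$. By Lemma~\ref{lem:step}, the choice of $Q_i$, and
$X_{i-1}\subseteq X_k$,
\[
 c(P_i)+c_{X_i}-c_{X_{i-1}}\le\ell_{X_{i-1}}(Q_i)\le\ell_{X_{i-1}}(O_i)\le\ell_{X_k}(O_i).
\]
Summing over $i$ and applying Lemma~\ref{lem:lower} to $X_k$ gives
\[
 \sum_ic(P_i)+c_{X_k}-c_T\le\OPT-c_{X_k}.
\]
That is, $\sum_ic(P_i)+2c_{X_k}\le\OPT+c_T$.

Each round computes one shortest path with nonnegative lengths, two rooted forests, and
minimum spanning trees on disjoint node sets. With the algorithms of Dijkstra and Prim, this
takes $O(n^2)$ operations per round, as do the last two steps.
\end{proof}

\section{Conclusion}

The guarantees of~\cite{BFMS} do not require a decomposition of the LP solution into trees.
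Minimum spanning trees, computed after the paths have been chosen, do the same job. For
\kTSPP the LP can be dropped altogether. For \OTSP our proof still solves a flow LP, and it
does not reach the ratio $1.791$ of~\cite{AR}. It would be interesting to know whether a
greedy algorithm as simple as Algorithm~\ref{alg:ktspp} can achieve a ratio below $2$ for
either problem.

\end{document}
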